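\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dd}{\,\mathrm d}

\title[The number of measurements]{The number of measurements in the analytic anisotropic Calder\'on problem with a potential}
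\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how many boundary measurements are needed to recover a compact real analytic Riemannian manifold of dimension at least three and a real analytic potential, up to a diffeomorphism and the conformal gauge of $\Delta_g+q$. One fixed smooth Dirichlet datum, supported in an arbitrarily small part of the boundary, leaves at most countably many possibilities. A generic second datum leaves one. For both data we use only the Taylor series of the Neumann value at a single point outside the support. One datum suffices among coercive operators, and one datum on the whole boundary suffices for all potentials. In contrast, no finite family of data supported in a boundary ball and fixed in advance suffices for all potentials.
\end{abstract}
\maketitle

\section{Introduction}

C\^arstea, Liimatainen, Lin, and Trad~\cite[Theorem~1.1]{CLLT} recovered a real analytic manifold, metric, and potential from the local Dirichlet-to-Neumann map of $\Delta_g+q$. We show that two values of this map are enough. We also show that the number two cannot be lowered, and that the two inputs cannot both be chosen independently of the unknown.

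\subsection{The boundary value problem}
Fix $n\geq3$, put $d=n-1$ and $\beta=2/(n-2)$, and let $\Gamma$ be a real analytic manifold of dimension $d$ without boundary. A \emph{triple} $T=(M,g,q)$ consists of a compact connected real analytic $n$-manifold with boundary, a metric, and a real potential, both analytic up to the boundary. It comes with an analytic identification of $\Gamma$ with an open subset of $\p M$. We require that zero is not a Dirichlet eigenvalue of
\[
 L_{g,q}=\Delta_g+q,\qquad \Delta_g=-\operatorname{div}_g\grad_g .
\]
The triple is \emph{coercive} if its first Dirichlet eigenvalue is positive, as happens when $q\geq0$.

For real $k\in C_c^\infty(\Gamma)$, extended by zero to $\p M$, let $u_k$ solve $L_{g,q}u_k=0$ with boundary value $k$. The local Dirichlet-to-Neumann (DN) map is
\[
 \Lambda_Tk=\p_\nu u_k|_\Gamma,
\]
with $\nu$ the outward unit normal. For two triples $T_j$ we write $u_k^j$ and $\Lambda_j$. Their boundaries are not identified outside $\Gamma$. If $E\subset\Gamma$ is compact, $C_E^\infty$ is the Fr\'echet space of real smooth functions supported in $E$.

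\subsection{The gauge and the main results}
For a positive function $c$ one has
\begin{equation}\label{eq:gauge}
 L_{\wt g,\wt q}(u/c)=c^{-1-2\beta}L_{g,q}u,
 \qquad \wt g=c^{2\beta}g,\quad \wt q=c^{-1-2\beta}L_{g,q}c;
\end{equation}
see \cite[Proposition~2.1]{CLLT}. We call two triples \emph{equivalent}, and write $T_1\sim T_2$, if there are an analytic diffeomorphism $J:M_1\to M_2$ and a positive analytic function $c$ on $M_1$ such that
\begin{equation}\label{eq:equiv}
 J^*g_2=c^{2\beta}g_1,\qquad J^*q_2=c^{-1-2\beta}L_{g_1,q_1}c,
 \qquad J|_\Gamma=\Id,\qquad c|_\Gamma=1.
\end{equation}
Then $u_k^1=c\,J^*u_k^2$ and
\begin{equation}\label{eq:DNgauge}
 \Lambda_1k=\Lambda_2k+k\,\p_\nu c.
\end{equation}
Equivalent triples therefore have the same Neumann values outside the support of the input. The equivalence is \emph{strict} if $\p_\nu c=0$ on $\Gamma$, that is, if the DN maps coincide.

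\begin{thm}\label{thm:main}
Let $\Gamma$ be connected and let $\Gamma_0\subset\Gamma$ be nonempty and open. There are a compact set $E\subsetneq\Gamma_0$ and a nonnegative $f\in C_E^\infty$ with the following properties. Fix any $y\in\Gamma\setminus E$, and denote by $\mathfrak m_T(k)$ the Taylor series of $\Lambda_Tk$ at $y$. Let $T_1$ be any triple.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The triples $T_2$ with $\mathfrak m_{T_2}(f)=\mathfrak m_{T_1}(f)$ form at most countably many equivalence classes.
\item There is a countable union $\mathcal N$ of proper closed subspaces of $C_E^\infty$, depending on $T_1$, such that for every $k\in C_E^\infty\setminus\mathcal N$ and every triple $T_2$,
\[
 \mathfrak m_{T_2}(f)=\mathfrak m_{T_1}(f)\ \text{ and }\
 \mathfrak m_{T_2}(k)=\mathfrak m_{T_1}(k)
 \quad\Longleftrightarrow\quad T_2\sim T_1 .
\]
\item If $T_1$ and $T_2$ are coercive and $\mathfrak m_{T_2}(f)=\mathfrak m_{T_1}(f)$, then $T_2\sim T_1$.
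\end{enumerate}
In \textup{(ii)} and \textup{(iii)} the equivalence is strict if $\Lambda_1f=\Lambda_2f$ on $\Gamma$.
\end{thm}

The set $\mathcal N$ is meagre, and it has measure zero for every nondegenerate Gaussian measure. Thus a random second datum works almost surely, against all competitors at once. The second measurement can even be reduced to one real number; see Remark~\ref{rmk:number}.

If the whole boundary is accessible, neither a second datum nor coercivity is needed.

\begin{thm}[Full boundary data]\label{thm:full}
Let $\Gamma$ be compact, and not necessarily connected. Every $f$ in a residual subset of $C^\infty(\Gamma)$ has the following property. If $T_1$ and $T_2$ are any triples with $\p M_1=\p M_2=\Gamma$ and $\Lambda_1f=\Lambda_2f$, then they are strictly equivalent.
\end{thm}

Suppose that $q_1$ and $q_2$ are the same constant and the equivalence is strict. Then $c-1$ solves a linear elliptic equation with zero Cauchy data, so $J$ is an isometry. Hence one Cauchy pair of the Helmholtz equation on the whole boundary determines an analytic Riemannian manifold.

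One might hope that Theorem~\ref{thm:full} also holds for local data, at least with finitely many fixed inputs in place of one. This is false.

\begin{thm}[Nonuniqueness]\label{thm:non}
Let $\Gamma$ be an open ball in $\R^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any $f_1,\ldots,f_N\in C_c^\infty(\Gamma)$ there are inequivalent triples with $\Lambda_1f_j=\Lambda_2f_j$ on $\Gamma$ for $1\leq j\leq N$.
\item Let $f\in C_c^\infty(\Gamma)$ have nonzero integral. There are infinitely many pairwise inequivalent triples with the same $\Lambda_Tf$. There is also one triple $T_1$ such that, for every $k\in C_c^\infty(\Gamma)$ sufficiently close to $f$ in the uniform norm, some $T_2\not\sim T_1$ satisfies $\Lambda_2k=\Lambda_1k$. All these triples can be taken flat, with $q=-1$, on the product of a torus and an interval.
\end{enumerate}
\end{thm}

By part (i), the set $\mathcal N$ in Theorem~\ref{thm:main} must depend on $T_1$. By part (ii), ``countably'' cannot be replaced by ``finitely'', and a single generic datum does not suffice even if genericity may depend on $T_1$.

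The two manifolds in part (i) have different numbers of boundary components. We do not decide whether a fixed finite family can suffice when the manifold is prescribed. We do not treat dimension two or stability.

\subsection{Relation to earlier work}
The analytic anisotropic Calder\'on problem without a potential was solved by Lee and Uhlmann~\cite{LeeU}, Lassas and Uhlmann~\cite{LaU}, and Lassas, Taylor, and Uhlmann~\cite{LTU}. Lassas, Liimatainen, and Salo~\cite{LLS} gave a proof by the Poisson embedding. The closest work to ours is~\cite{CLLT}, which adapts that embedding to an unknown potential. From that paper we take the removal of the potential near the boundary by a local solution, and the idea of exploiting the curvature of $|u|^{2\beta}g$ at a zero of $u$. Spaces of germs were used for this problem in~\cite{LaU}.

For smooth metrics, uniqueness from one boundary patch was obtained in~\cite{OAI}. C\^arstea, Feizmohammadi, Krupchyk, and Uhlmann~\cite{CFKU} recover a smooth manifold and metric together with magnetic and electric potentials. All these results use infinitely many inputs. Theorems~\ref{thm:main} and~\ref{thm:full} do not follow from them, and are false for smooth coefficients; see Remark~\ref{rmk:smooth}.

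Uniqueness from finitely many measurements is known for special inclusions~\cite{FI} and for finite-dimensional families of coefficients~\cite{AS}; see~\cite{APSS,Random} for random measurements. Here the unknown ranges over an infinite-dimensional class and includes the topology. The idea of packing infinitely many experiments into one source was used for the wave equation by Helin, Lassas, and Oksanen~\cite{HLO}.

Nodal hypersurfaces are the classical obstruction in obstacle scattering with finitely many waves~\cite{CS}. Honda, Nakamura, and Sini~\cite{HNS} excluded it by assuming that the boundary is nowhere analytic. In our argument the Dirichlet datum plays that role. Counterexamples for one plane wave appear in~\cite{Schiffer1,Schiffer2}, and~\cite{Schiffer1} also contains a finiteness theorem for planar obstacles. In those problems the equation is known.

\subsection{Outline of the proof}
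The set $E$ is the closure of a union of small balls. A Baire argument gives an $f$ whose Neumann value between the balls determines the symbol of the DN map, up to a multiplication operator. This yields a conformal map $J$ near one boundary point with $u_f^1=c\,J^*u_f^2$.

With only one solution, the Poisson embedding is not available to continue $J$. We use the ordinary differential equations satisfied by conformal maps. To control them, we build from the second-order jet of $u_f$ a gauge-invariant metric which degenerates only in codimension two. The continuation can then fail in just one way: a boundary piece of one manifold corresponds to an interior nodal hypersurface of the other. This cannot happen in Theorem~\ref{thm:main}(iii) or Theorem~\ref{thm:full}.

It also cannot happen for two nearby triples. Separability then gives countability, and each of the countably many competitors is excluded by all $k$ outside a proper closed subspace.

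For Theorem~\ref{thm:non}(i) we place a flat cylinder close to a resonance of high multiplicity. We then perturb the potential so that one end can be glued to itself without changing any of the $N$ solutions.

\medskip
\noindent\textbf{Organization of the paper.} Boundary determination is in Section~\ref{sec:bd}, and the invariant metric is in Section~\ref{sec:loc}. Section~\ref{sec:glob} carries out the continuation and proves Theorems~\ref{thm:main} and~\ref{thm:full}. Section~\ref{sec:non} proves Theorem~\ref{thm:non}. The datum $f$ is constructed in Appendix~\ref{app}.

\section{Boundary determination}\label{sec:bd}

\subsection{Known results}
We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item Solutions of $L_{g,q}u=0$ are analytic in the interior. They are analytic up to any boundary point near which their boundary value is analytic~\cite{MN}.
\item In analytic boundary coordinates, $\Lambda_T$ is a classical pseudodifferential operator with principal symbol $|\xi|_g$. Each homogeneous term of its symbol is a polynomial in $\xi$, $|\xi|_g^{\pm1}$, and the boundary jets of $g$, $g^{-1}$, and $q$ in boundary normal coordinates. In particular, it is analytic in $x$. If $q=0$ near a boundary patch, then, since $n\geq3$, the symbol on that patch determines the Taylor series of $g$ there in boundary normal coordinates. See \cite[Section~1]{LeeU} and \cite[Section~8]{DKSU}.
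\item Let $O\subset\Gamma$ be nonempty and open. At an interior point, the value and differential of $u_k$ can be prescribed with $k\in C_c^\infty(O)$. At a point of $\p M\setminus O$, some such $k$ has $\p_\nu u_k\ne0$. See \cite[Proposition~3.4 and Lemma~3.6]{CLLT}.
\end{enumerate}

\subsection{Admissible data}
Identify a part of $\Gamma_0$ with $\{|x|<4\}\subset\R^d$ by analytic coordinates; for Theorem~\ref{thm:full} take $\Gamma_0=\Gamma$. Let $V,V',V''$ be the concentric balls of radii $1,2,3$, and put
\[
 Z=\bigl(\{0\}\cup\{1/i:i\in\Z,\ i\geq2d\}\bigr)^d\subset V.
\]
An analytic function on $V'$ which vanishes on $Z$ is zero, by the identity theorem applied in one variable at a time.

Choose inductively balls $B_l=B(x_l,\eps_l)$ with $\eps_l\to0$, such that the closed balls of twice the radius are pairwise disjoint and lie in $V\setminus Z$, and such that the accumulation points of $(x_l)$ are exactly the points of $Z$. Set
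\[
 E_0=Z\cup\bigcup_l\overline{B_l}.
\]
This compact set is the closure of its interior. Moreover, $V\setminus E_0$ is connected. Indeed, $Z$ is countable and $d\geq2$, so two points can be joined by a path avoiding $Z$. Such a path meets only finitely many balls, and can be led around each of them.

We work in one of two settings. In the \emph{local setting}, $\Gamma$ is connected and $E=E_0$, so that $\Gamma\setminus E$ is connected. In the \emph{full setting}, $\Gamma$ is compact, $E=\Gamma$, and all triples have $\p M=\Gamma$. In both, we say that two triples \emph{agree on} $k\in C_E^\infty$ if $\Lambda_1k=\Lambda_2k$ on $V\setminus E_0$.

\begin{definition}
A function $f\in C_E^\infty$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item Let $O\subset E$ be open in $\Gamma$, and let $\sigma:O\to\Gamma$ and $a:O\to\R$ be analytic. If $f=a\,(f\circ\sigma)$ on $O$, then $\sigma=\Id$.
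\item If two triples agree on $f$, then on $V'$ the operator $\Lambda_1-\Lambda_2$ is multiplication by a real analytic function, modulo a smoothing operator.
\end{enumerate}
\end{definition}

An admissible $f$ is not analytic near any point of $E$. Otherwise, on some ball in $E$ it would be analytic and either identically zero or nowhere zero, and a small translation would violate (A1). In particular, $\{f\ne0\}$ is dense in $E$.

\begin{prop}\label{prop:adm}
The admissible functions are residual in $C_E^\infty$, and also in the closed cone of nonnegative functions in $C_E^\infty$.
\end{prop}

This is proved in Appendix~\ref{app}. Until the end of Section~\ref{sec:glob} we fix an admissible $f$ and a point $x_*\in B_1$ with $f(x_*)\ne0$.

\subsection{Determination near the boundary}
\begin{lem}\label{lem:seed}
Suppose that $T_1$ and $T_2$ agree on $f$. There are an analytic diffeomorphism $J_0$ between neighborhoods of $x_*$ in $M_1$ and $M_2$, and a positive analytic $c_0$, such that $J_0=\Id$ and $c_0=1$ on the boundary, and
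\[
 J_0^*g_2=c_0^{2\beta}g_1,\qquad u_k^1=c_0\,J_0^*u_k^2
\]
for every $k\in C_E^\infty$ on which the triples agree.
\end{lem}
\begin{proof}
By (A2), $\Lambda_1-\Lambda_2=b$ on $V'$ modulo smoothing, with $b$ analytic. The Cauchy--Kovalevskaya theorem gives positive analytic solutions of $L_{g_j,q_j}c_j=0$ near $\overline V$ with
\[
 c_1=c_2=1,\qquad \p_\nu c_1=b,\qquad \p_\nu c_2=0
\]
on the boundary. Shrink their domains and extend them to positive smooth functions equal to one on $\p M_j$.

Apply \eqref{eq:gauge} with $c_j$. The new potentials vanish near $\overline V$, and by \eqref{eq:DNgauge} the new DN maps have the same symbol there. By (F2) and analyticity, boundary normal coordinates give an isometry $J_0$ from $c_1^{2\beta}g_1$ to $c_2^{2\beta}g_2$. It is defined on a connected collar over $V$ and fixes $V$. Put $c_0=c_1/(c_2\circ J_0)$.

The function $w=u_k^1-c_0J_0^*u_k^2$ solves $L_{g_1,q_1}w=0$ in the collar and vanishes on $V$. By (F1) it is analytic up to $V$. If the triples agree on $k$, then
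\[
 \p_\nu w=-bk\quad\text{on }V\setminus E_0.
\]
In the local setting $k=0$ there. In the full setting, the choice $k=f$ shows that $bf$ is analytic on $V\setminus E_0$. This forces $b=0$, since $f$ is nowhere analytic. In both cases $w$ has zero Cauchy data on an open set, so $w=0$.
\end{proof}

\section{Local equivalences and an invariant metric}\label{sec:loc}

\subsection{The equations of a conformal map}
Extend $(M_j,g_j)$ to analytic Riemannian manifolds $\wt M_j$ without boundary, and let $P_j$ be the Schouten tensor of $g_j$. If $J^*g_2=\varphi^{-2}g_1$, the transformation laws of the connection and the Schouten tensor read
\begin{align}
 (\nabla dJ)(X,Y)&=-\varphi^{-1}dJ\bigl((X\varphi)Y+(Y\varphi)X-g_1(X,Y)\grad\varphi\bigr),\notag\\
 \Hess\varphi&=\tau g_1+\varphi\,(J^*P_2-P_1),\qquad \tau=\frac{|d\varphi|^2}{2\varphi}.\label{eq:hess}
\end{align}
Differentiating $\tau$ and using \eqref{eq:hess} gives
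\begin{equation}\label{eq:tau}
 d\tau=(J^*P_2-P_1)(\grad\varphi,\cdot).
\end{equation}
This prolongation is the one behind the tractor connection~\cite{BEG}. We call $\mathbf s=(J,dJ,\varphi,d\varphi)$ the \emph{state} of $J$. In coordinates it satisfies a closed system
\begin{equation}\label{eq:ode}
 \p_a\mathbf s=F_a(x,\mathbf s),\qquad 1\leq a\leq n.
\end{equation}
Here $F_a$ is analytic for $\varphi>0$, and is a universal expression in the second-order jets of the two metrics.

\begin{lem}\label{lem:ext}
Let $J_l$ be germs of analytic conformal maps into $\wt M_2$ at points $z_l\to x\in\wt M_1$. Suppose that their states converge to a limit with $\varphi>0$. Then, for every sufficiently small coordinate ball $B$ about $x$ and all large $l$, the germ $J_l$ extends to an analytic conformal diffeomorphism of $B$ onto its image.
\end{lem}
\begin{proof}
Solve \eqref{eq:ode} along the segments issuing from $z_l$. The solutions exist on a ball independent of $l$, and depend analytically on the endpoint. The resulting map equals $J_l$ near $z_l$. By the identity theorem it is conformal, and the solution is its state. If $B$ is small, its differential stays close to a fixed invertible matrix, so it is injective on $B$.
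\end{proof}

\subsection{Local equivalences}
Fix data $k_1=f,k_2,\ldots,k_N$ in $C_E^\infty$, and put $U_j=(u^j_{k_1},\ldots,u^j_{k_N})$.

\begin{definition}
A \emph{local equivalence} is an analytic diffeomorphism $J$ between open subsets of $M_1$ and $M_2$, possibly containing boundary points, such that
\[
 J^*g_2=c^{2\beta}g_1,\qquad U_1=c\,J^*U_2
\]
for a positive function $c$. A \emph{nodal hypersurface} of $U_j$ is a nonempty analytic hypersurface in $M_j^\inn$, not necessarily closed, on which $U_j=0$.
\end{definition}

A local equivalence satisfies the identity for the potentials in \eqref{eq:equiv}. This follows by applying \eqref{eq:gauge} to $u_f^1$, which is nonzero on a dense set.

\begin{lem}\label{lem:cross}
Let $B\subset\wt M_1$ be a coordinate ball such that $B\cap M_1$ is a ball or a half-ball. Let $J:B\to\wt M_2$ be an analytic conformal diffeomorphism onto its image, which is a local equivalence near some point. Then one of the following holds.
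\begin{enumerate}[label=\textup{(\alph*)}]
\item $J$ is a local equivalence on $B\cap M_1$.
\item For some $x\in B$, one of the points $x$, $J(x)$ is a boundary point outside $E$, and the other is an interior point on a nodal hypersurface.
\end{enumerate}
\end{lem}
\begin{proof}
By analyticity, $U_1=cJ^*U_2$ on a component $O$ of $B\cap M_1^\inn\cap J^{-1}(M_2^\inn)$. If $x\in B\cap\p O$, at least one of $x$ and $J(x)$ is a boundary point.

Suppose that exactly one is, say $J(x)$; the other case is symmetric. Near $J(x)$, the set $J(O)$ is the whole inner side of $\p M_2$. Hence $U_2=(U_1/c)\circ J^{-1}$ is analytic up to the boundary at $J(x)$. In particular $f$ is analytic there, so $J(x)\notin E$. All the data then vanish near $J(x)$, and $U_1=0$ on $J^{-1}(\p M_2)$ near $x$. This is (b).

Otherwise, every point of $B\cap\p O$ lies in $\p M_1$ and is mapped to $\p M_2$. Connectedness gives $O=B\cap M_1^\inn$, and (a) follows.
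\end{proof}

\subsection{The invariant metric}
The metric $|u|^{2\beta}g$ is gauge invariant, but it degenerates on the whole nodal set. We correct this with its curvature. Let
\[
 W_g(u)=\text{the trace-free part of}\quad
 u^2P_g-\beta u\Hess_gu+\beta(\beta+1)\,du\otimes du .
\]
Where $u\ne0$, formula \eqref{eq:hess} with $\varphi=|u|^{-\beta}$ shows that $u^{-2}W_g(u)$ is the trace-free Schouten tensor of $|u|^{2\beta}g$. Therefore $W_{\wt g}(u/c)=c^{-2}W_g(u)$ for $\wt g=c^{2\beta}g$. By continuity this holds everywhere, and
\[
 |W_{\wt g}(u/c)|_{\wt g}=c^{-2n/(n-2)}|W_g(u)|_g .
\]
Define
\[
 D_j=\Bigl(\sum_{i=1}^N (u^j_{k_i})^{4n}+|W_{g_j}(u^j_{k_i})|_{g_j}^{2(n-2)}\Bigr)^{1/4n},
 \qquad h_j=D_j^{2\beta}g_j .
\]
The trace-free part of $du\otimes du$ vanishes only when $du=0$. Thus the zero set of $D_j$ is
\[
 S_j=\{U_j=0,\ dU_j=0\},
\]
and $h_j$ is a smooth metric on $M_j^*=M_j\setminus S_j$. Every local equivalence satisfies
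\begin{equation}\label{eq:inv}
 D_1=c\,J^*D_2,\qquad J^*h_2=h_1 .
\end{equation}

The analytic set $S_j\cap M_j^\inn$ contains no hypersurface, by uniqueness in the Cauchy problem. By stratification, it is a countable union of submanifolds of codimension at least two. It therefore does not disconnect the interior, and it has zero capacity. Consequently $M_j^*$ is connected, and
\begin{equation}\label{eq:dense}
 C_c^\infty(M_j^\inn\setminus S_j)\ \text{ is dense in }\ H_0^1(M_j).
\end{equation}

\begin{lem}\label{lem:unique}
There is at most one germ of a local equivalence at $x_*\in M_1$.
\end{lem}
\begin{proof}
Such a germ maps boundary to boundary, and $f=c\,(f\circ J)$ there. Since $f(x_*)\ne0$, we have $J(x_*)\in E\subset\Gamma$. By (A1), $J$ is the identity on the boundary near $x_*$. Also $x_*\in M_1^*$, so $J$ is an isometry from $h_1$ to $h_2$. It maps normal geodesics to normal geodesics, and is thus determined.
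\end{proof}

\section{Global continuation}\label{sec:glob}

\subsection{Continuation without nodal hypersurfaces}
In this subsection we assume:
\begin{enumerate}[label=(H)]
\item either we are in the full setting, or neither $U_1$ nor $U_2$ has a nodal hypersurface.
\end{enumerate}
Then alternative (b) of Lemma~\ref{lem:cross} never occurs. Curves are piecewise smooth, and continuation means analytic continuation through germs of local equivalences.

\begin{lem}\label{lem:limit}
Let $\sigma:[0,1]\to M_1$ be a curve. Suppose that $J$ has been continued along $\sigma|_{[0,1)}$, and that $J(\sigma(s))$ stays in a compact subset of $M_2^*$. Then $J$ continues to $s=1$, and $\sigma(1)\in M_1^*$.
\end{lem}
\begin{proof}
By \eqref{eq:inv}, $c$ is bounded above along the curve. So $\varphi=c^{-\beta}$ is bounded below, and $J^*P_2$ is bounded with respect to $g_1$. Along $\sigma$, equations \eqref{eq:hess} and \eqref{eq:tau} form a linear system for $(\varphi,d\varphi,\tau)$ with bounded coefficients. By Gronwall's inequality, $\varphi$ and $d\varphi$ are bounded.

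The states thus stay in a compact set, and converge along a sequence $s_l\to1$. Apply Lemma~\ref{lem:ext}, with $l$ so large that $\sigma([s_l,1])\subset B$. By Lemma~\ref{lem:cross}, the extension is a local equivalence on $B\cap M_1$. This is the required continuation, and \eqref{eq:inv} gives $D_1(\sigma(1))>0$.
\end{proof}

\begin{prop}\label{prop:cover}
A germ of a local equivalence at $x_*$ extends to a local equivalence of $M_1^*$ onto $M_2^*$.
\end{prop}
\begin{proof}
Let $K\subset M_1^*$ be compact. Choose $r>0$ so that all curves from $K$ of $h_1$-length at most $r$ stay in a compact set $K'\subset M_1^*$. Put $\delta=r/\max D_2^\beta$. We claim that every local equivalence defined near a point $x\in K$ satisfies
\begin{equation}\label{eq:away}
 \operatorname{dist}_{g_2}(J(x),S_2)\geq\delta .
\end{equation}
If not, take a curve of $g_2$-length less than $\delta$ from $J(x)$ to $S_2$, which meets $S_2$ only at its endpoint. Continue $J^{-1}$ along it as far as possible. By \eqref{eq:inv}, the image has $h_1$-length at most $r$ and stays in $K'$. Lemma~\ref{lem:limit}, with the manifolds interchanged, shows that the continuation reaches the endpoint and that the endpoint lies in $M_2^*$. This contradiction proves \eqref{eq:away}.

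By \eqref{eq:away} and Lemma~\ref{lem:limit}, every germ at a point of $M_1^*$ continues along every curve in $M_1^*$. By the monodromy theorem, the space $\mathcal G$ of all these germs is a covering space of the connected manifold $M_1^*$. Its fibre over $x_*$ has one element, by Lemma~\ref{lem:unique}. Thus the source map $\mathcal G\to M_1^*$ is bijective. By symmetry, so is the target map $\mathcal G\to M_2^*$.
\end{proof}

\begin{thm}[Uniqueness criterion]\label{thm:crit}
If $T_1$ and $T_2$ agree on $k_1=f,k_2,\ldots,k_N$ and \textup{(H)} holds, then $T_1\sim T_2$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:seed} and Proposition~\ref{prop:cover} give a local equivalence $J:M_1^*\to M_2^*$. To remove the sets $S_j$, we first show that $J$ also matches other solutions.

Put $\Theta v=c\,J^*v$, and let $Q_j(v)=\int(|dv|_{g_j}^2+q_jv^2)\dd V_{g_j}$. For $v\in C_c^\infty(M_2^\inn\setminus S_2)$ and $p=2n/(n-2)$, formula \eqref{eq:gauge} and a change of variables give
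\[
 Q_1(\Theta v)=Q_2(v),\qquad \|\Theta v\|_{L^p(M_1)}=\|v\|_{L^p(M_2)}.
\]
The Sobolev inequality yields $\|\Theta v\|_{H^1}\leq C\|v\|_{H^1}$. By \eqref{eq:dense}, $\Theta$ maps $H_0^1(M_2)$ into $H_0^1(M_1)$.

Let $O\subset E$ be a small boundary neighborhood of $x_*$, and let $k\in C_c^\infty(O)$. Choose a smooth extension $F$ of $k$ with compact support in $M_2^*$. Then
\[
 \Theta u_k^2=\Theta F+\Theta(u_k^2-F)
\]
lies in $H^1(M_1)$ and has trace $k$. It is annihilated by $L_{g_1,q_1}$ in $M_1^\inn\setminus S_1$. By \eqref{eq:dense}, it is a weak solution on $M_1$. Hence $\Theta u_k^2=u_k^1$.

We may therefore add finitely many data from $C_c^\infty(O)$ to our list. The map $J_0$ remains a local equivalence, and (H) remains true. By (F3) and compactness, we can arrange that $S_1$ and $S_2$ become empty. Proposition~\ref{prop:cover} now gives an analytic diffeomorphism $J:M_1\to M_2$ satisfying the first two identities in \eqref{eq:equiv}.

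In the local setting, the identities $J=\Id$ and $c=1$ propagate from a neighborhood of $x_*$ to all of $\Gamma$ by analyticity. In the full setting, $f=c\,(f\circ J)$ on $\Gamma$. Then $J|_\Gamma=\Id$ by (A1), and $c=1$ on the dense set $\{f\ne0\}$.
\end{proof}

\subsection{Nearby triples}
We now drop (H), work in the local setting, and take $N=1$.

\begin{prop}\label{prop:near}
Let $T$ and $T_l$ be triples on the same smooth manifold $M$, possibly with different analytic structures. Suppose that $(g_l,q_l)\to(g,q)$ in $C^\infty(M)$, and that the embeddings of $\Gamma$ in $\p M$ converge in $C^\infty_{\mathrm{loc}}$. If every $T_l$ agrees with $T$ on $f$, then $T_l\sim T$ for large $l$.
\end{prop}
\begin{proof}
The solutions $u_l$ and $u$ with datum $f$ satisfy $u_l\to u$ in $C^\infty(M)$, because $L_{g,q}$ is invertible. Let $J_l$ be the germ at $x_*$ given by Lemma~\ref{lem:seed} for the pair $(T,T_l)$. It intertwines the embeddings of $\Gamma$ and maps unit normal to unit normal. Its multiplier is $u/(u_l\circ J_l)$. Hence its state at $x_*$ tends to the state of the identity.

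In a fixed smooth atlas, the systems \eqref{eq:ode} for $(g,g_l)$ converge to the system for $(g,g)$, which is solved by the identity. By Gronwall's inequality, all continuations of $J_l$ along curves of bounded length have states which tend uniformly to that of the identity. In particular, for each fixed large $l$, Lemma~\ref{lem:ext} applies at the end of any half-open arc of such a continuation. All curves below have length bounded independently of $l$.

Fix a collar of $\p M$ of depth $\eps$, and let $M_\eps$ be its compact complement. Mark one point on each boundary component. On the component containing $\Gamma$, mark $x_*$. On any other component, mark a point where $\p_\nu u\ne0$; it exists by uniqueness in the Cauchy problem. Each marked point has a fixed neighborhood in which neither $u$ nor $u_l$, for large $l$, has an interior zero.

For large $l$, continuation is possible along curves of the following four kinds.
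\begin{enumerate}
\item \emph{Curves in $M_\eps$.} The curve and its image stay away from the boundary, so Lemma~\ref{lem:cross}(b) does not occur in small balls.
\item \emph{The normal segments over the marked points.} Away from the marked point we argue as in (1). Near it, Lemma~\ref{lem:cross}(b) would require an interior zero.
\item \emph{Curves in $\p M$.} The extension to $B$ given by Lemma~\ref{lem:ext} maps an open part of $B\cap\p M$ into $\p M$. By analyticity it maps all of $B\cap\p M$ into $\p M$. Being a diffeomorphism, it preserves the inner side along this connected set. By analyticity in the interior, it is a local equivalence near $B\cap\p M$.
\item \emph{Inward normal segments starting on $\p M$.} Since $dJ_l$ is close to the identity, the image also moves inward, and we argue as in (1).
\end{enumerate}

We reach $M_\eps$ from $x_*$ by (2) and (1), and then every boundary point by (2) and (3). A germ so obtained at a point of $M_\eps$ continues back to $x_*$ by (1) and (2). By Lemma~\ref{lem:unique}, it does not depend on the curve used. The same holds at boundary points, since by (4) those germs continue into $M_\eps$.

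At the remaining points define the germ by (4). Continuation along a normal segment gives a local equivalence in a neighborhood of that segment. By the uniqueness just proved, all these germs fit together. They define a local diffeomorphism $J_l:M\to M$ which preserves the boundary and tends to the identity in $C^1$. So $J_l$ is a diffeomorphism for large $l$. The conditions on $\Gamma$ in \eqref{eq:equiv} hold near $x_*$, and hence on $\Gamma$ by analyticity.
\end{proof}

\subsection{Proofs of the uniqueness theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in the local setting, and let $f\geq0$ be admissible. For $k\in C_E^\infty$, the function $\Lambda_Tk$ is analytic on the connected set $\Gamma\setminus E$, by (F1). Thus two triples agree on $k$ exactly when $\mathfrak m_{T_1}(k)=\mathfrak m_{T_2}(k)$. By \eqref{eq:DNgauge}, equivalent triples agree on every $k$.

(i) Suppose that uncountably many pairwise inequivalent triples agree on $f$. Compact manifolds with boundary have countably many diffeomorphism types, so we may assume that they all lie on one smooth manifold. With the topology of Proposition~\ref{prop:near}, they form an uncountable subset of a separable metrizable space. Such a subset contains one of its own accumulation points. This contradicts that proposition.

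(ii) Let $T_2\not\sim T_1$ agree with $T_1$ on $f$. The data on which they agree form a closed subspace of $C_E^\infty$, which depends only on the class of $T_2$. By (i), it suffices to show that this subspace is proper.

For $j=1,2$, choose a countable dense subset of the interior zero set of $u_f^j$. By (F3) and Baire's theorem, there is $k\in C_E^\infty$ such that $u_k^j$ is nonzero at all the chosen points. Any hypersurface on which $u_f^j$ vanishes has a point where $du_f^j\ne0$. Near that point it coincides with the zero set, so it contains a chosen point. Thus (H) holds for the list $f,k$. By Theorem~\ref{thm:crit}, the triples do not agree on $k$.

(iii) For a coercive triple, the maximum principle gives $u_f>0$ in the interior. Apply Theorem~\ref{thm:crit} with $N=1$.

Finally, if $T_1\sim T_2$ and $\Lambda_1f=\Lambda_2f$ on $\Gamma$, then \eqref{eq:DNgauge} gives $\p_\nu c=0$ on $E$. By analyticity this holds on $\Gamma$.
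\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $f$ be admissible in the full setting. Theorem~\ref{thm:crit} with $N=1$ gives $T_1\sim T_2$. The equivalence is strict by \eqref{eq:DNgauge}, since $\{f\ne0\}$ is dense.
\end{proof}

\begin{rmk}\label{rmk:number}
Let $k\notin\mathcal N$. For each of the countably many classes $T_2\not\sim T_1$ in Theorem~\ref{thm:main}(i), the function $\Lambda_1k-\Lambda_2k$ is analytic and not identically zero on $\Gamma\setminus E$. Hence, for almost every $y'\in\Gamma\setminus E$, the series $\mathfrak m_{T_1}(f)$ and the single number $\Lambda_1k(y')$ determine the class of $T_1$.
\end{rmk}

\begin{rmk}\label{rmk:smooth}
Two data $f,k$ never suffice against smooth competitors. Since $n\geq3$, there is a nonzero vector field $X$, compactly supported in the interior, with $Xu_f=Xu_k=0$. Adding $\eps\int|Xv|^2\dd V_g$ to the quadratic form gives the form of a smooth metric and potential, for which $u_f$ and $u_k$ are still solutions. The derivative of $\int_\Gamma k'\Lambda k'\dd S_g$ at $\eps=0$ is $\int|Xu_{k'}|^2\dd V_g$. By (F3) this is positive for some $k'$, so the DN map does change.
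\end{rmk}

\section{Nonuniqueness}\label{sec:non}

\subsection{One datum}
\begin{proof}[Proof of Theorem~\ref{thm:non}\textup{(ii)}]
Embed $\Gamma$ by a dilation in a flat torus $\T$ whose nonzero Laplace eigenvalues $|\xi|^2$ are at least $2$. Use the product metric on $\T\times[0,\infty)$ and $q=-1$. Put $\kappa_\xi=(|\xi|^2-1)^{1/2}$ and $t_l=(l+\frac12)\pi$. The function
\[
 u=\hat f(0)\cos t+\sum_{\xi\ne0}\hat f(\xi)e^{i\xi\cdot x}e^{-\kappa_\xi t}
\]
is a solution with datum $f$ at $t=0$. For $t\geq1$ the sum and its first derivatives are $O(e^{-t})$, while $\hat f(0)\ne0$. For large $l$, the implicit function theorem gives an analytic graph $t=t_l+O(e^{-t_l})$ on which $u=0$. Let $M_l$ be the region below this graph.

For $|s-t_l|<1$, the cylinder $\T\times[0,s]$ has exactly $l$ negative Dirichlet eigenvalues and no zero eigenvalue. By domain monotonicity, so does $M_l$. Thus the $M_l$ are triples with the same $\Lambda f$. They are pairwise inequivalent, since an equivalence preserves the quadratic form and hence the number of negative eigenvalues.

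For the second claim, let $T_1$ be the cylinder $\T\times[0,t_{l+1}]$ with $l$ large. Its solution $u_k$ is given by the same formula, with $\hat k$ in place of $\hat f$, and with $e^{-\kappa_\xi t}$ replaced by $\sinh(\kappa_\xi(t_{l+1}-t))/\sinh(\kappa_\xi t_{l+1})$. The estimates are uniform in $l$ and in $k$ near $f$. Cutting along the nodal graph near $t_l$ gives $T_2$.
\end{proof}

\subsection{A resonant cylinder}
We turn to Theorem~\ref{thm:non}(i). We may assume that $f_1,\ldots,f_N$ are linearly independent. Embed $\Gamma$ by a dilation in $\T=(\R/2\pi\Z)^d$. Fix an integer $K>2N+2d$, and put
\[
 g=2dx_1^2+dx_2^2+\cdots+dx_d^2+dt^2,\qquad
 |\xi|^2=\tfrac12\xi_1^2+\xi_2^2+\cdots+\xi_d^2,\qquad
 \lambda=\tfrac12\,9^K,\qquad \tau_\xi^2=\lambda-|\xi|^2 .
\]
Call a mode $\xi\in\Z^d$ \emph{even} or \emph{odd} according to the parity of $\xi_1$. For an even mode, $\tau_\xi^2\in\Z+\frac12$, so $\tau_\xi$ is not rational.

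For an integer $m\geq1$, let $\Pi_m$ be the Fourier projection onto the modes with $\tau_\xi^2=m^2$. These \emph{resonant} modes are odd and finite in number. The equation $a^2+2m^2=9^K$ has $2(2K+1)$ integer solutions, by unique factorization in $\Z[\sqrt{-2}]$. Hence $\Pi_m\ne0$ for at least $K$ values of $m$.

\begin{lem}\label{lem:rank}
There is a positive trigonometric polynomial $a$ with the following property. If $F\ne0$ lies in the complex span of the $f_j$, and $z\in\mathbb C^d$ has imaginary part of Euclidean length at most one, then $\Pi_m(aF)(z)\ne0$ for some $m$.
\end{lem}
\begin{proof}
The functional $a\mapsto\Pi_m(aF)(z)$ is integration against $F(x)e_m(z-x)$, where $e_m$ is the convolution kernel of $\Pi_m$. The nonzero $e_m$ are trigonometric polynomials with disjoint spectra, and $F\ne0$ on an open set. So $K$ of these functionals are linearly independent.

Normalize $F$. By compactness, they remain independent for all the pairs $(F,z)$ on the complexification of one finite-dimensional space $\mathcal P\ni1$ of real trigonometric polynomials. Near any pair, we can thus select $K$ of their real and imaginary parts which are independent on $\mathcal P$. Their common kernels form a smooth family of subspaces of codimension $K$, with at most $2N+2d<K$ real parameters. The union of these kernels has measure zero. Choose $a$ near $1$ outside all such unions.
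\end{proof}

Let $\iota(x,t)=(x_1+\pi,x_2,\ldots,x_d,-t)$. This is an isometric involution without fixed points. Set
\[
 M_1=\T\times[0,\pi],\qquad M_2=(\T\times[-\pi,\pi])/\iota,\qquad \Gamma\subset\{t=\pi\}.
\]
The boundary of $M_1$ has two components and that of $M_2$ has one, so triples on these manifolds are inequivalent. The function
\[
 c(x,t)=\frac{\pi+t}{2\pi}\,a(x)+\frac{\pi-t}{2\pi}\,a(x_1+\pi,x_2,\ldots,x_d)
\]
is positive, analytic, and $\iota$-invariant, and equals $a$ on $\Gamma$. The gauge \eqref{eq:gauge} turns an example for the data $af_j$ into an example for the data $f_j$. We may therefore assume that Lemma~\ref{lem:rank} holds with $a=1$.

We look for a potential
\[
 q=-\lambda+\delta(1+p),
\]
where $\delta\ne0$ is small, and $p$ is odd in $t$ and has only odd modes. Then $q$ is $\iota$-invariant. Suppose that a solution $u$ on $M_1$ vanishes at $t=0$, and that $\p_tu(\cdot,0)$ has only odd modes. Its $\iota$-invariant extension has matching Cauchy data at $t=0$, so it is a solution on $M_2$. Our goal is thus to remove the even modes from $\p_tu_{f_j}(\cdot,0)$ for all $j$.

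\subsection{The equation for the potential}
Fix $s>d/2$ and put $r(t)=\max(1-t,0)$. Let $\mathcal A$ and $\mathcal B$ be the spaces of functions $u$ on $M_1$ for which $e^{r(t)|D|}u$ lies in $L^\infty(0,\pi;H^s(\T))$ and $L^2(0,\pi;H^s(\T))$, respectively. The weight is submultiplicative in the Fourier variable, so multiplication is bounded from $\mathcal B\times\mathcal A$ to $\mathcal B$. Let $\mathcal Y$ be the subspace of $e^{-|D|}H^s(\T)$ with only even modes.

Let $G_\delta$ be the Dirichlet Green operator of $\Delta_g-\lambda+\delta$ on $M_1$, and let $P_\delta$ be the solution operator for data at $t=\pi$. In a large mode $\xi$, the explicit formulas give
\[
 |G_{\delta,\xi}(t,t')|+|\p_tG_{\delta,\xi}(t,t')|\leq Ce^{-|\xi||t-t'|},\qquad
 |P_{\delta,\xi}(t)|+|\xi|^{-1}|\p_tP_{\delta,\xi}(t)|\leq Ce^{-|\xi|(\pi-t)},
\]
uniformly for small complex $\delta$. Since $r$ is $1$-Lipschitz, $G_\delta$ maps $\mathcal B$ to $\mathcal A$, and $P_\delta f_j\in\mathcal A$. The even parts of the corresponding $t$-derivatives at $t=0$ lie in $\mathcal Y$. These maps are holomorphic near $\delta=0$, except for simple poles in the resonant modes.

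Write $u_{f_j}=\delta^{-1}v_j+w_j$, where $v_j$ has odd modes and $w_j$ has even modes. The Dirichlet problem becomes
\begin{equation}\label{eq:system}
 v_j=\delta P_\delta f_j^{\mathrm{odd}}-\delta\,(\delta G_\delta)(pw_j),\qquad
 w_j=P_\delta f_j^{\mathrm{even}}-G_\delta(pv_j).
\end{equation}
This system is regular and triangular at $\delta=0$. For $p$ in a bounded subset of $\mathcal B$ and small $\delta$, it has a unique solution in $\mathcal A\times\mathcal A$, which depends analytically on $(\delta,p)$. At $\delta=0$, a residue computation gives
\[
 v_j=\theta_j,\qquad \theta_j(x,t):=\sum_{m\geq1}(-1)^{m+1}\frac{2m}\pi\,\Pi_mf_j(x)\sin mt .
\]

For bounded $p$, the same system in $L^2$ shows that zero is not a Dirichlet eigenvalue on $M_1$ when $\delta\ne0$ is small. The Dirichlet problem on $M_2$ is the same problem, with a Neumann condition at $t=0$ for the even modes. Those modes have $\cos\pi\tau_\xi\ne0$, so the conclusion also holds on $M_2$.

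We now choose a family of analytic potentials. Let $I=[\frac14,\frac12]$, and let $\mathcal X$ be the subspace of $L^2(I;H^s(\T))$ with only odd modes. For $b\in\mathcal X$, define $p=\mathcal Sb$ by
\[
 \hat p(\eta,t)=\rho_\eta(t)-\rho_\eta(-t),\qquad
 \rho_\eta(t)=e^{-|\eta|(1-t)}\int_I\gamma_\eta(t-t')\hat b(\eta,t')\dd t',\qquad
 \gamma_\eta(t)=\sqrt{\frac{|\eta|}\pi}\,e^{-|\eta|t^2}.
\]
If $t'\in I$ and $|\operatorname{Im}t|\leq\frac14$, then $\operatorname{Re}\bigl(1-t+(t-t')^2\bigr)\geq\frac3{16}$. Hence $p$ is analytic on $\T\times\R$, and $\sup|p|\leq C\|b\|$.

Moreover, $\mathcal S:\mathcal X\to\mathcal B$ is bounded. Indeed, for $0\leq t\leq1$ the weight cancels the first factor of $\rho_\eta(t)$, and convolution with $\gamma_\eta$ is a contraction of $L^2$. The remaining weighted terms are exponentially small in $|\eta|$.

Define $\Psi(\delta,b)=(\p_tw_j(\cdot,0))_{j}\in\mathcal Y^N$, with $p=\mathcal Sb$ in \eqref{eq:system}. Then $\Psi(0,b)=\Psi(0,0)-\mathcal Lb$, where
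\[
 (\mathcal Lb)_j=\int_0^\pi H(t,D)(\theta_j\,\mathcal Sb)(\cdot,t)\dd t,\qquad
 H(t,\zeta)=\frac{\sin(\tau_\zeta(\pi-t))}{\sin(\tau_\zeta\pi)} .
\]

\begin{lem}\label{lem:onto}
The operator $\mathcal L:\mathcal X\to\mathcal Y^N$ is surjective.
\end{lem}
\begin{proof}
The operator commutes with complex conjugation, so we may use complex scalars.

\emph{The range is closed.} Let $\omega(\eta)=\nabla_\eta|\eta|$, a vector of Euclidean length at most one, and set $\omega(0)=0$. Fix a resonant mode $\xi$. The functions
\[
 e^{|\eta+\xi|-|\eta|(1-t)}H(t,\eta+\xi),\qquad \eta\text{ odd},
\]
are uniformly bounded on $[0,\pi]$. As $|\eta|\to\infty$, they equal $e^{(1-t)\xi\cdot\omega(\eta)}+o(1)$ uniformly on $[0,1]$. Since $\gamma_\eta$ is an approximate identity, the contribution of $\hat b(\eta,\cdot)$ to the mode $\eta+\xi$ of $e^{|D|}(\mathcal Lb)_j$ is
\[
 \int_I\bigl(\hat\theta_j(\xi,t)e^{(1-t)\xi\cdot\omega(\eta)}+o(1)\bigr)\hat b(\eta,t)\dd t,
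\]
with $o(1)$ uniform on $I$. Only finitely many $\xi$ occur, so the errors define a compact operator. Modulo this operator,
\[
 e^{|D|}(\mathcal Lb)_j=\int_Ia_j(t;x,D)b(t)\dd t,\qquad
 a_j(t;x,\eta)=\theta_j\bigl(x-i(1-t)\omega(\eta),t\bigr).
\]

For fixed $(x,\eta)$, the functions $t\mapsto a_j(t;x,\eta)$ are linearly independent on $I$. To see this, suppose that $\sum\alpha_ja_j=0$, and put $F=\sum\alpha_jf_j$. The $m$th term in this relation is an exponential polynomial in $t$ whose exponents have imaginary parts $\pm m$. So each term vanishes identically. Dividing by $\sin mt$ and setting $t=0$ gives $\Pi_mF(x-i\omega)=0$ for all $m$. By Lemma~\ref{lem:rank}, $F=0$.

Now substitute $b(t)=\sum_l\overline{a_l}(t;x,D)y_l$, where the $y_l\in H^s(\T)$ have only even modes. Modulo compact operators, $e^{|D|}\mathcal Lb$ is a matrix pseudodifferential operator of order zero applied to $(y_l)$. Its principal symbol is the invertible Gram matrix $\int_Ia_j\overline{a_l}\dd t$. It preserves parity, so it is Fredholm on the even modes. Hence the range of $\mathcal L$ contains a closed subspace of finite codimension, and is closed.

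\emph{The range is dense.} A functional annihilating the range is given by formal Fourier series $y_1,\ldots,y_N$ with even modes and $|\hat y_j(\zeta)|\leq C\langle\zeta\rangle^se^{|\zeta|}$. Put $\phi_j=H(t,D)y_j$. These series converge for $1<t<\pi$. Let $\Phi(\eta,t)$ be the Fourier coefficients of $\sum_j\theta_j\phi_j$. Each is a finite sum, defined for all $t\in[0,\pi]$.

Extend $\Phi(-\eta,\cdot)$ oddly to $[-\pi,\pi]$, and by zero elsewhere. Testing with $b$ in the single mode $\eta$ shows that $\gamma_\eta*(e^{|\eta|t}\Phi(-\eta,t))$ vanishes on $I$. This function is entire, and convolution with a Gaussian is injective. Thus $\Phi=0$.

The part of $\Phi(\eta,t)$ coming from $\Pi_m$ is a combination of exponentials $e^{i(\pm m+\tau)t}$ with $\tau^2\in\Z+\frac12$. Different $m$ give different exponents. Otherwise $\tau-\tau'$ would be a nonzero integer and $\tau^2-\tau'^2$ an integer, so $\tau$ would be rational. It follows that
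\[
 \sum_j\Pi_mf_j(x)\,\phi_j(x,t)=0\qquad(m\geq1,\ x\in\T,\ 1<t<\pi).
\]
Lemma~\ref{lem:rank}, applied at each $(x,t)$, gives $\phi_j=0$. Therefore $y_j=0$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}\textup{(i)}]
By Lemma~\ref{lem:onto}, there is a real $b_0$ with $\Psi(0,b_0)=0$. The derivative of $\Psi$ in $b$ at this point is the surjection $-\mathcal L$ of Hilbert spaces. The implicit function theorem gives a real $b_\delta$ near $b_0$ with $\Psi(\delta,b_\delta)=0$ for all small real $\delta$.

Fix a small $\delta\ne0$ and put $q=-\lambda+\delta(1+\mathcal Sb_\delta)$. Then $(M_1,g,q)$ and $(M_2,g,q)$ are inequivalent triples. Each $u_{f_j}^1$ extends to a solution on $M_2$ with the same datum. Hence $\Lambda_1f_j=\Lambda_2f_j$ for all $j$.
\end{proof}

\appendix
\section{Construction of admissible data}\label{app}
We prove Proposition~\ref{prop:adm}. Let $X$ be $C_E^\infty$ or its nonnegative cone. It is completely metrizable, and stable under addition of nonnegative elements of $C_E^\infty$. We show that (A1) and (A2) each fail only on a meagre subset of $X$.

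\subsection{Absence of analytic symmetries}
Suppose that $f=a\,(f\circ\sigma)$ as in (A1), with $\sigma\ne\Id$. There are disjoint closed coordinate balls $B\subset O$ and $B'$, from a fixed countable family, with $\sigma(B)\subset B'$. For some integer $m$, the derivatives $\p^\alpha a$ and $\p^\alpha\sigma$ are bounded on $B$ by $m^{|\alpha|+1}\alpha!$. Consequently
\[
 \|f\|_{C^j(B)}\leq C_j\|f\|_{C^j(B')}\quad\text{for all }j,
\]
with $C_j$ depending only on $j,B,B',m$. For fixed $B,B',m$, these inequalities define a closed subset of $X$. It has empty interior, since one can add a nonnegative function supported in $B$ which is arbitrarily small in $C^j$ and arbitrarily large in $C^{j+1}$. There are countably many choices of $B,B',m$.

\subsection{Recovery of the symbol}
Let $\mathcal T_m$ be the class of triples with the following two properties. First, the coordinates on $V''$ extend to a boundary chart $V''\times[0,1)$ in which the derivatives $\p^\alpha$ of $g$, $g^{-1}$, and $q$ are bounded by $m^{|\alpha|+1}\alpha!$. Second, $\sup|u_k|\leq m\sup|k|$ for all data $k$. Every triple belongs to $\mathcal T_m$ for all large $m$.

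Fix $\chi\in C_c^\infty(V'')$ equal to one near $\overline{V'}$. For $T_1,T_2\in\mathcal T_m$ and $A=\Lambda_1-\Lambda_2$, we have
\begin{equation}\label{eq:uniform}
 Ak=a(x,D)(\chi k)+Rk\ \text{ on }V',\qquad
 \|Rk\|_{C^j(V')}\leq C_{m,j}\sup|k|,
\end{equation}
where $a\sim\sum_{\mu\leq1}a_\mu$ lies in a bounded set of classical symbols depending only on $m$. Indeed, each seminorm of the local Poisson parametrix behind (F2), and of its smoothing error, is controlled by the bounds in the chart. The difference between $u_k$ and the parametrix is bounded in $L^2$ by $C_m\sup|k|$. Local elliptic estimates then give the bound for $R$.

Suppose that $a_\mu(x,\cdot)$ is a polynomial for all $\mu$ and all $x\in V'$. Then $a_\mu=0$ for $\mu<0$, and $a_1=0$ because $a_1$ is even in $\xi$. Also $a_0$ is an analytic function of $x$, which is real since $A$ is real. This is the conclusion of (A2).

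Otherwise, let $\mu$ be the largest index for which some $a_\mu(x,\cdot)$ is not a polynomial. Being a homogeneous polynomial of degree $\mu$ is characterized by linear relations among finitely many values, and each value is analytic in $x$. Hence $a_\mu(z,\cdot)$ is not a polynomial for some $z\in Z$. After increasing $m$, its distance in $C(S^{d-1})$ from the homogeneous polynomials of degree $\mu$ is at least $1/m$. For $\mu<0$, this space of polynomials is $\{0\}$.

Fix $(m,\mu,z)$, and let $\mathcal F$ be the family of all operators $A$ with these properties. Let $Y$ be the set of $f\in X$ such that $Af=0$ on $V\setminus E_0$ for some $A\in\mathcal F$. There are countably many choices of $(m,\mu,z)$, so it suffices to prove that $Y$ is nowhere dense.

Suppose that $\overline Y$ contains all elements of $X$ which are sufficiently close to some $f\in X$ in $C^j$. Pass to a subsequence of the balls $B_l$ with $x_l\to z$. Let $\phi_l\geq0$ be a standard bump function of integral one supported in $B(x_l,\eps_l^2)$. With $s=2d+2j+1$, we have $\eps_l^s\phi_l\to0$ in $C^j$. So, for large $l$, there are $f_l\in Y$ with
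\[
 f_l-\eps_l^s\phi_l\longrightarrow f\quad\text{in }C^\infty .
\]
Let $A_l\in\mathcal F$ correspond to $f_l$. By \eqref{eq:uniform}, $A_l(f_l-\eps_l^s\phi_l)$ is bounded in $C^\infty(\overline V)$. Since $A_lf_l=0$ on the annulus $\eps_l<|x-x_l|<2\eps_l$, we obtain
\begin{equation}\label{eq:annulus}
 \p^\alpha A_l\phi_l(x_l+\eps_l\vartheta)=O(\eps_l^{-s}),\qquad |\vartheta|=\tfrac32,
\end{equation}
for every fixed $\alpha$.

Take $|\alpha|=r$ with $d+r+\mu>s$. The terms of $A_l$ of order greater than $\mu$ are differential operators, and do not contribute off the diagonal. The standard kernel estimates for symbols therefore show that the kernel of $\p^\alpha A_l$ off the diagonal is
\[
 K_{l,\alpha}(x,x-x')+O\bigl(|x-x'|^{1-d-r-\mu}\bigr),
\]
uniformly in $l$. Here $K_{l,\alpha}(x,\cdot)$ is the inverse Fourier transform of $(i\xi)^\alpha a_{l,\mu}(x,\xi)$, and is homogeneous of degree $-d-r-\mu$.

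After passing to a subsequence, $a_{l,\mu}(z,\cdot)$ converges in $C^\infty(S^{d-1})$ to a homogeneous function $a_\infty$ which is not a polynomial. Multiply \eqref{eq:annulus} by $\eps_l^{d+r+\mu}$ and let $l\to\infty$. We find that the inverse Fourier transform of $\xi^\alpha a_\infty$ vanishes on the sphere $|\vartheta|=\frac32$. By homogeneity it is supported at the origin. Hence $\xi^\alpha a_\infty$ is a polynomial whenever $|\alpha|=r$.

Since $d\geq2$, we may put $p_1=\xi_1^ra_\infty$ and $p_2=\xi_2^ra_\infty$. The identity $\xi_2^rp_1=\xi_1^rp_2$ shows that $\xi_1^r$ divides $p_1$, so $a_\infty$ is a polynomial. This contradiction shows that $Y$ is nowhere dense, and completes the proof of Proposition~\ref{prop:adm}. \qed

\end{document}
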